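\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\La}{\mathbb{L}_\alpha}
\newcommand{\la}{\mathcal{L}_\alpha}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\msP}{\mathscr{P}}
\newcommand{\rdp}{\mathbb{R}^d_+}
\newcommand{\mua}{\mu_\alpha}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Riesz transforms of the Hodge-Laguerre operator]
{A Short Proof of the Dimension-Free Bounds \\ for the Riesz Transforms
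\\ of the Hodge-Laguerre Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C10, 42B20, 58A14, 49J40}
\keywords{Riesz transforms, Laguerre polynomials, differential forms,
obstacle problem}

\begin{abstract}
Let $\La=\delta\delta^*+\delta^*\delta$ be the Hodge-Laguerre operator on
$r$-forms on $\rdp$, with $\alpha\in[-1/2,\infty)^d$. A theorem of Mauceri
and Spinelli states that for $\rho\le r/2$ and $1<p<\infty$ the Riesz
transforms $\delta(\La-\rho)^{-1/2}$ and $(\La-\rho)^{-1/2}\delta^*$ have
norm at most $24(p^*-1)$ on $L^p$, where $p^*=\max\{p,p/(p-1)\}$. We give a
short, self-contained proof, with $7$ in place of $24$. It uses no Bellman
function, square function or heat kernel. Its main tool is a variant for
forms of the obstacle decomposition of Ouyang, Spector and Stockdale, which
we obtain by minimising a quadratic functional over a ball of $L^\infty$ and
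comparing the minimiser with two other points of the ball. A dimension-free
weak type $(1,1)$ estimate follows as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $\alpha\in[-1/2,\infty)^d$. The \emph{Laguerre measure} and the
\emph{Laguerre operator} on $\rdp=(0,\infty)^d$ are
\[
\dd\mua(x)=\prod_{j=1}^d\frac{x_j^{\alpha_j}\e^{-x_j}}{\Gamma(\alpha_j+1)}
\dd x_j,\qquad
\la=-\sum_{j=1}^d\big[x_j\partial_j^2+(\alpha_j+1-x_j)\partial_j\big].
\]
The derivatives $\delta_j=\sqrt{x_j}\,\partial_j$ give rise to an exterior
differential $\delta$ on forms. If $\delta^*$ is its formal adjoint relative
to $\mua$, then the \emph{Hodge-Laguerre operator}
$\La=\delta\delta^*+\delta^*\delta$ extends $\la$ from functions to forms of
any degree $r$. This paper is concerned with the shifted Riesz transforms
\[
\cR_\rho=\delta(\La-\rho)^{-1/2},\qquad
\cR_\rho^*=(\La-\rho)^{-1/2}\delta^*,\qquad \rho\le r/2 .
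\]

For functions, the $L^p$ theory begins with the one-dimensional result of
B.~Muckenhoupt \cite{Mu}. Bounds independent of $d$ were obtained by
C.~E.~Guti\'errez, A.~Incognito and J.~L.~Torrea \cite{GIT} for half-integer
$\alpha$, and by A.~Nowak \cite{No}, through Littlewood-Paley theory, for
$\alpha\in[-1/2,\infty)^d$. Riesz transforms of forms on complete manifolds
were studied, under curvature assumptions, by D.~Bakry \cite{Ba} and
X.-D.~Li \cite{Li}.

The operator $\La$ was introduced by G.~Mauceri and M.~Spinelli. Their main
theorem \cite[Theorem~5.2]{MS} bounds the norms of $\cR_\rho$ and
$\cR^*_\rho$ on $r$-forms in $L^p$ by $24(p^*-1)$, where
$p^*=\max\{p,p/(p-1)\}$. From it they derive the strong Hodge decomposition
and the solvability of the Hodge and de Rham equations in $L^p$. Their proof,
the only one we know for $r\ge1$, follows A.~Carbonaro and
O.~Dragi\v{c}evi\'c \cite{CD}. It rests on a bilinear embedding theorem,
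which requires a Bellman function and its regularisation, pointwise
inequalities between Bessel-type heat kernels, and a cut-off argument on
$\rdp\times\BR_+$. B.~Wr\'obel \cite{Wr} later applied Bellman functions to
a wide class of orthogonal expansions of functions.

We shall prove the theorem of Mauceri and Spinelli, for all the values of
$d$, $\alpha$, $r$, $\rho$ and $p$ in its statement, in the form
\[
\norm{\cR_\rho\,\omega}{p}\le 2\sqrt2\,(p^*-1)\norm{\omega}{p},\qquad
\norm{\cR^*_\rho\,\omega}{p}\le 7\,(p^*-1)\norm{\omega}{p}
\]
(Theorem~\ref{t:main}). We also find that both transforms are of weak type
$(1,1)$ with constant $2\sqrt2$. No result of \cite{MS} is used. The bilinear
embedding is bypassed rather than reproved, and the multiplier theorem of
\cite{MS}, which is an independent result, is not discussed.

The strategy is due to Y.~Ouyang, D.~Spector and C.~B.~Stockdale \cite{OSS}.
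To prove the dimension-free weak type estimate for the Euclidean Riesz
transform, they write a function $f\ge0$ as $g+(-\Delta)^{1/2}u$, where
$0\le g\le\lambda$, $\norm{g}{1}=\norm{f}{1}$ and $g=\lambda$ on $\{u\ne0\}$.
Since $\nabla u=0$ almost everywhere on $\{u=0\}$, the Riesz transforms of
$f$ and $g$ agree there. R.~Chen, R.~Jiang, B.~Li and H.-Q.~Li \cite{CJLL}
extended the decomposition to sub-Markovian semigroups, and
C.~E.~Guti\'errez and J.~Manfredi \cite{GM} worked out the Gaussian case.
These decompositions concern nonnegative functions, and applying them to each
coefficient of a form gives constants that depend on $\binom dr$.
E.~M.~Ouhabaz \cite{Ou} has obtained the weak type estimate for magnetic
Schr\"odinger operators, for which positivity is not available either. We
know only the statements of that paper and claim no priority over its method.

Our version of the decomposition applies directly to forms, and its proof is
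much shorter than the scalar proofs in \cite{OSS} and \cite{CJLL}, which go
through a Lewy-Stampacchia inequality and a penalisation scheme,
respectively. There are two reasons. First, we take $g$ instead of $u$ as the
unknown, so that the bound on $g$ and the regularity of $u$ hold by
construction. Second, we never estimate $\norm{g}{1}$. The inequality
$\norm{g}{2}^2\le\langle f,g\rangle$ is enough, it comes from a single test
function, and it leads straight to an $L^p$ bound of the right order. The
passage from $u$ to $g$ is ordinary convex duality, as in A.~Chambolle's
treatment of total variation \cite{Ch}. Testing a variational inequality by
means of an operator that preserves the convex set is an idea of H.~Brezis
and G.~Stampacchia \cite{BS}.

The paper is arranged as follows. Section~\ref{s:fun} collects classical
facts about Laguerre polynomials. In Section~\ref{s:forms} we recall the
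setting of \cite{MS} and prove one integral inequality, which supplies all
the analytic information on $\La$ that we need. In Section~\ref{s:appl} we
state the Decomposition Theorem and derive the bounds for the Riesz
transforms. The Decomposition Theorem is proved in Section~\ref{s:proof}.

\section{Laguerre operators on functions}\label{s:fun}

All integrals in $x$ are over $\rdp$, and $\norm{\cdot}{p}$ is the norm of
$L^p(\mua)$. The formal adjoint of $\delta_j$ is
$\delta_j^*=-\delta_j-(\alpha_j+\frac12)x_j^{-1/2}+x_j^{1/2}$. A direct
calculation gives
\begin{equation}\label{e:comm}
\la=\sum_{j=1}^d\delta_j^*\delta_j,\qquad
\delta_j\delta_j^*-\delta_j^*\delta_j=m_j,\quad\text{where}\quad
m_j(x)=\frac12+\frac{\alpha_j+\frac12}{2x_j}\ge\frac12 .
\end{equation}
The last inequality is our only use of the assumption $\alpha_j\ge-1/2$.
Since $\delta_j^*\delta_jF=-x_j^{-\alpha_j}\e^{x_j}\,
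\partial_j(x_j^{\alpha_j+1}\e^{-x_j}\partial_jF)$, we have
\begin{equation}\label{e:inv}
\int\la F\dd\mua=0
\end{equation}
whenever $F$ is smooth on $[0,\infty)^d$ and its derivatives have at most
polynomial growth.

Polynomials are dense in $L^p$ of every Laguerre measure for $1\le p<\infty$,
because these measures have a finite exponential moment. The normalised
Laguerre polynomials $\ell_{j,n}(x_j)$, $n\ge0$, of type $\alpha_j$ form an
orthonormal basis of $L^2(\BR_+,\mu_{\alpha_j})$, and
$\delta_j^*\delta_j\ell_{j,n}=n\,\ell_{j,n}$. For $n\ge1$ put
$\tilde\ell_{j,n}=n^{-1/2}\delta_j\ell_{j,n}$, so that
\begin{equation}\label{e:ladder}
\delta_j\ell_{j,0}=0,\qquad
\delta_j\ell_{j,n}=\sqrt n\,\tilde\ell_{j,n},\qquad
\delta_j^*\tilde\ell_{j,n}=\sqrt n\,\ell_{j,n}.
\end{equation}
An integration by parts shows that the $\tilde\ell_{j,n}$ are orthonormal
too. Therefore, for each $I\subseteq\{1,\dots,d\}$, the functions
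\[
\ell^I_k(x)=\prod_{j\notin I}\ell_{j,k_j}(x_j)\prod_{j\in I}
\tilde\ell_{j,k_j}(x_j),\qquad k\in\BN^d,\quad k_j\ge1\ \text{ for }j\in I,
\]
are orthonormal in $L^2(\mua)$. Their span is the space of all polynomials
multiplied by $\prod_{j\in I}\sqrt{x_j}$. It is dense in $L^p(\mua)$ for
$1\le p<\infty$, since $\prod_{j\in I}x_j^{p/2}\dd\mua$ is a multiple of a
Laguerre measure.

\section{The Hodge-Laguerre operator}\label{s:forms}

\subsection{The operator on polynomial forms}

We write $r$-forms as $\omega=\sum_{\#I=r}\omega_I\dd x_I$, with complex
coefficients, and set
\[
\langle\omega,\eta\rangle=\operatorname{Re}\sum_I\omega_I\overline{\eta_I},
\qquad |\omega|^2=\langle\omega,\omega\rangle,\qquad
|\nabla\omega|^2=\sum_{j,I}|\delta_j\omega_I|^2,
\]
and $\langle\omega,\eta\rangle_\alpha=\int\langle\omega,\eta\rangle\dd\mua$.
The space $L^p(\Lambda^r)$ consists of the $r$-forms with
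$|\omega|\in L^p(\mua)$. The forms $\ell^I_k\dd x_I$ with $\#I=r$ are an
orthonormal basis of $L^2(\Lambda^r)$. Their span $\msP_r$, the space of
\emph{polynomial forms}, is dense in $L^p(\Lambda^r)$ for $1\le p<\infty$.
Forms of degree $-1$ or $d+1$ are zero.

Let $\varepsilon_j$ be exterior multiplication by $\mathrm{d}x_j$, and let
$\iota_j$ be its adjoint. By definition,
\begin{equation}\label{e:def}
\delta=\sum_{j=1}^d\varepsilon_j\delta_j,\qquad
\delta^*=\sum_{j=1}^d\iota_j\delta_j^*,\qquad
\La=\delta\delta^*+\delta^*\delta .
\end{equation}
For $i\ne j$ the operators $\varepsilon_i$ and $\iota_j$ anticommute, while
$\delta_i$ and $\delta_j^*$ commute. The mixed terms in $\La$ thus cancel,
and by \eqref{e:comm}
\begin{equation}\label{e:diag}
(\La\omega)_I=\Big(\sum_{j\in I}\delta_j\delta_j^*
+\sum_{j\notin I}\delta_j^*\delta_j\Big)\omega_I
=\la\omega_I+\sum_{j\in I}m_j\,\omega_I .
\end{equation}
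By \eqref{e:ladder}, $\ell^I_k\dd x_I$ is an eigenform of $\La$ with
eigenvalue $k_1+\dots+k_d\ge r$. As in \cite{MS}, we work with the
self-adjoint operator on $L^2(\Lambda^r)$ determined by this basis,
\[
\La=\sum_{n\ge r}n\,\cP_n ,
\]
where $\cP_n$ projects onto the eigenspace of $n$. Functions of $\La$ map
$\msP_r$ into itself.

The relations \eqref{e:ladder} also show that $\delta\colon\msP_r\to
\msP_{r+1}$ and $\delta^*\colon\msP_{r+1}\to\msP_r$ are adjoint to each other
and leave the index $k$ unchanged. Hence they commute with functions of
$\La$ on polynomial forms. Put $\cD u=(\delta u,\delta^*u)$, with
$|\cD u|^2=|\delta u|^2+|\delta^*u|^2$. If $\rho\le r/2$, then
$n\le2(n-\rho)$ for $n\ge r$, and so
\begin{equation}\label{e:L2}
\norm{\cD u}{2}=\norm{\La^{1/2}u}{2}\le\sqrt2\,\norm{(\La-\rho)^{1/2}u}{2}
\qquad\forall u\in\msP_r .
\end{equation}
The operator $\cD$ and this estimate extend by continuity to
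$\Dom(\La^{1/2})$.

\subsection{A gradient estimate}

The next lemma adapts to forms the chain rule computation of E.~M.~Stein
\cite[Chapter~II]{St}. For functions on manifolds, multiplicative
inequalities of this kind are due to T.~Coulhon and X.~T.~Duong \cite{CoDu}.

\begin{lem}\label{l:grad}
If $\rho\le r/2$, $1\le q\le2$ and $\omega\in\msP_r$, then
\[
(q-1)\norm{\nabla\omega}{q}^2+\Big(\frac r2-\rho\Big)\norm{\omega}{q}^2
\le\norm{(\La-\rho)\omega}{q}\,\norm{\omega}{q}.
\]
\end{lem}

\begin{proof}
Let $w=(|\omega|^2+\sigma)^{1/2}$, with $\sigma>0$. Then
$w\,\delta_jw=\langle\delta_j\omega,\omega\rangle$, so that
$|\nabla w|\le|\nabla\omega|$. Let $\la$ act on $\omega$ coefficientwise. The
chain rule, \eqref{e:diag} and the bound $m_j\ge1/2$ give
\begin{align*}
\tfrac1q\,\la(w^q)
&=w^{q-2}\big[\langle\la\omega,\omega\rangle-|\nabla\omega|^2
+(2-q)|\nabla w|^2\big]\\
&\le w^{q-2}\big[\langle\La\omega,\omega\rangle-\tfrac r2|\omega|^2
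-(q-1)|\nabla\omega|^2\big].
\end{align*}
Since $|\omega|^2$ is a polynomial, \eqref{e:inv} applies to $w^q$. Thus
\begin{equation}\label{e:weighted}
\int w^{q-2}\Big[(q-1)|\nabla\omega|^2+\Big(\frac r2-\rho\Big)|\omega|^2\Big]
\dd\mua\le\int w^{q-2}\langle(\La-\rho)\omega,\omega\rangle\dd\mua .
\end{equation}
By H\"older's inequality, the right hand side is at most
$\norm{(\La-\rho)\omega}{q}\norm{w}{q}^{q-1}$, and
$\norm{F}{q}^2\le\norm{w}{q}^{2-q}\int w^{q-2}F^2\dd\mua$ for
$F=|\nabla\omega|$ and for $F=|\omega|$. It remains to multiply
\eqref{e:weighted} by $\norm{w}{q}^{2-q}$ and to let $\sigma\to0$.
\end{proof}

\begin{cor}\label{c:heat}
If $\rho\le r/2$ and $t>0$, then $\e^{-t(\La-\rho)}$ is a contraction on
$L^1(\Lambda^r)$ and on $L^\infty(\Lambda^r)$. For $1<q<\infty$ its norm on
$L^q(\Lambda^r)$ is at most $\e^{-tr/q^*}$.
\end{cor}

\begin{proof}
Write $A=\La-\rho$. The lemma, with $q=1$ and $\rho-c$ in place of $\rho$,
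gives $c\norm{\omega}{1}\le\norm{(c+A)\omega}{1}$ for $c>0$ and
$\omega\in\msP_r$. Hence $\e^{-tA}=\lim_n(1+tA/n)^{-n}$ does not increase the
$L^1$ norm on $\msP_r$. The assertion for $L^1$ follows by density, and that
for $L^\infty$ by duality. On $L^2$ the norm is at most $\e^{-tr/2}$, because
$A\ge r/2$. The Riesz-Thorin theorem gives the remaining cases.
\end{proof}

\begin{cor}\label{c:local}
If $u\in\Dom(\La^{1/2})$, then $\cD u=0$ almost everywhere on $\{u=0\}$.
\end{cor}

\begin{proof}
By \eqref{e:weighted} with $q=2$ and $\rho=0$, we have
$\norm{\nabla\omega}{2}\le\norm{\La^{1/2}\omega}{2}$ on $\msP_r$. So the
eigenform expansion of $u$ converges in $W^{1,2}_{\mathrm{loc}}(\rdp)$, and
$\delta u$ and $\delta^*u$ are given almost everywhere by the first order
expressions \eqref{e:def}. These vanish almost everywhere on $\{u=0\}$, since
the gradient of a function in $W^{1,1}_{\mathrm{loc}}$ vanishes almost
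everywhere on its zero set \cite[Lemma~7.7]{GT}.
\end{proof}

\section{The Decomposition Theorem and its applications}\label{s:appl}

We say that $\rho$ is \emph{admissible in degree $r$} if $\rho\le r/2$ and
$\rho<r$. The second condition excludes only the case $r=\rho=0$. It ensures
that $(\La-\rho)^{-1/2}$ is bounded on $L^2(\Lambda^r)$.

\begin{thm}[Decomposition Theorem]\label{t:dec}
Let $\rho$ be admissible in degree $r$, and let $\lambda>0$. Every
$\omega\in L^2(\Lambda^r)$ can be written as
\[
\omega=g+(\La-\rho)^{1/2}u,\qquad u\in\Dom(\La^{1/2}),
\]
in such a way that
\begin{itemize}
\item[(i)] $|g|\le\lambda$, with equality almost everywhere on $\{u\ne0\}$;
\item[(ii)] $\norm{g}{2}^2\le\langle\omega,g\rangle_\alpha$.
\end{itemize}
\end{thm}

The proof is in Section~\ref{s:proof}. Here we apply the theorem to the Riesz
transforms.

\subsection{Riesz-Laguerre transforms for exponents up to $2$}

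For admissible $\rho$ let $T_\rho=\cD(\La-\rho)^{-1/2}$. By \eqref{e:L2} this
operator has norm at most $\sqrt2$ on $L^2(\Lambda^r)$. Moreover
$T_\rho\,\omega=(\cR_\rho\,\omega,\cR_\rho^*\,\omega)$ for $\omega\in\msP_r$.
Here $\cR_\rho^*\,\omega=(\La-\rho)^{-1/2}\delta^*\omega$ is well defined,
because $\delta^*\omega$ involves only eigenvalues $n\ge r>\rho$.

\begin{prop}\label{p:small}
If $\rho$ is admissible in degree $r$ and $\omega\in L^2(\Lambda^r)$, then
\[
\mua\{|T_\rho\,\omega|>s\}\le\frac{2\sqrt2}{s}\norm{\omega}{1}\quad(s>0),
\qquad
\norm{T_\rho\,\omega}{q}\le\frac{2\sqrt2}{q-1}\norm{\omega}{q}\quad(1<q\le2).
\]
\end{prop}

\begin{proof}
Set $F=|T_\rho\,\omega|/\sqrt2$ and decompose $\omega$ at height $\lambda$.
Then $T_\rho\,\omega=T_\rho\,g+\cD u$. By Corollary~\ref{c:local},
$T_\rho\,\omega=T_\rho\,g$ almost everywhere on $\{u=0\}$, while
$\lambda=|g|$ almost everywhere on $\{u\neq0\}$. Therefore
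\begin{equation}\label{e:trunc}
\int\min(F,\lambda)^2\dd\mua\le\tfrac12\norm{T_\rho\,g}{2}^2+\norm{g}{2}^2
\le2\norm{g}{2}^2 .
\end{equation}
By (i) and (ii), $\norm{g}{2}^2\le\lambda\norm{\omega}{1}$. Hence
$\mua\{F>\lambda\}\le2\norm{\omega}{1}/\lambda$, which is the first estimate.

Properties (i) and (ii) also give
\begin{equation}\label{e:g}
\norm{g}{2}^2\le2\langle\omega,g\rangle_\alpha-\norm{g}{2}^2
=\norm{\omega}{2}^2-\norm{\omega-g}{2}^2
\le\int\big[|\omega|^2-(|\omega|-\lambda)_+^2\big]\dd\mua .
\end{equation}
For $1<q<2$ and $y\ge0$ we have
\begin{align*}
\int_0^\infty\min(y,\lambda)^2\,\lambda^{q-3}\dd\lambda
&=\frac{2\,y^q}{q(2-q)},\\
\int_0^\infty\big[y^2-(y-\lambda)_+^2\big]\lambda^{q-3}\dd\lambda
&=\frac{2\,y^q}{q(2-q)(q-1)} .
\end{align*}
We eliminate $g$ between \eqref{e:trunc} and \eqref{e:g} and integrate
against $\lambda^{q-3}\dd\lambda$. The result is
$\norm{F}{q}^q\le\frac{2}{q-1}\norm{\omega}{q}^q$. As $2/(q-1)\ge1$, this
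implies the second estimate for $q<2$. For $q=2$ it follows from
\eqref{e:L2}.
\end{proof}

\subsection{Riesz-Laguerre transforms for all exponents}

\begin{thm}\label{t:main}
Let $\alpha\in[-1/2,\infty)^d$, $0\le r\le d$, $\rho\le r/2$ and
$1<p<\infty$. The operators $\cR_\rho$ and $\cR^*_\rho$, defined on
polynomial forms, have bounded extensions to $L^p(\Lambda^r)$, and
\[
\norm{\cR_\rho\,\omega}{p}\le2\sqrt2\,(p^*-1)\norm{\omega}{p},\qquad
\norm{\cR^*_\rho\,\omega}{p}\le7\,(p^*-1)\norm{\omega}{p}.
\]
When $r=\rho=0$ the operators are restricted to functions of mean zero.
\end{thm}

\begin{proof}
By density we may take $\omega\in\msP_r$. The case $r=\rho=0$ follows from
the case $r=0$, $\rho<0$ by letting $\rho\to0$, with $\omega$ a fixed
polynomial of mean zero. So we assume that $\rho$ is admissible in degree
$r$. For $p\le2$ both estimates are contained in Proposition~\ref{p:small}.

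Let $p>2$ and $q=p/(p-1)$, so that $1/(q-1)=p-1=p^*-1$. For
$\eta\in\msP_{r+1}$ we have
$\langle\cR_\rho\,\omega,\eta\rangle_\alpha
=\langle\omega,\cR^*_\rho\,\eta\rangle_\alpha$. Since $\rho$ is also
admissible in degree $r+1$, the estimate for $\cR_\rho$ follows from
Proposition~\ref{p:small}.

The operator $\cR_\rho^*$ vanishes if $r=0$. If $r\ge1$, its estimate is
equivalent by duality to
\begin{equation}\label{e:goal}
\norm{(\La-\rho)^{-1/2}\delta\eta}{q}\le7(p-1)\norm{\eta}{q}
\qquad\forall\eta\in\msP_{r-1}.
\end{equation}
Now $\rho$ need not be admissible in degree $r-1$, but $\rho-1$ is. We
therefore put $S=\La-\rho+1$. The identity
$s^{-1/2}=s^{1/2}(s+1)^{-1}+s^{-1/2}(s+1)^{-1}$ yields
\begin{equation}\label{e:split}
(\La-\rho)^{-1/2}\delta\eta=(1-S^{-1})^{1/2}\,\delta S^{-1/2}\eta
+(\La-\rho)^{-1/2}\,\delta S^{-1}\eta .
\end{equation}
By Corollary~\ref{c:heat}, the following bounds hold for operator norms on
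$L^q(\Lambda^r)$:
\[
\Vert S^{-1}\Vert\le\int_0^\infty\e^{-t}\dd t=1,\qquad
\Vert(\La-\rho)^{-1/2}\Vert\le\int_0^\infty\frac{\e^{-tr/p}}{\sqrt{\pi t}}
\dd t=\sqrt{\frac pr}\,.
\]
The absolute values of the Taylor coefficients of $\sqrt{1-z}$ add up to $2$,
so $\Vert(1-S^{-1})^{1/2}\Vert\le2$. By Proposition~\ref{p:small} in degree
$r-1$, the first term on the right of \eqref{e:split} thus has $L^q$ norm at
most $4\sqrt2\,(p-1)\norm{\eta}{q}$.

For the second term let $v=S^{-1}\eta$. Lemma~\ref{l:grad}, in degree $r-1$
and with $\rho-1$ in place of $\rho$, gives
\[
(q-1)\norm{\nabla v}{q}^2\le\norm{\eta}{q}\norm{v}{q}
-\tfrac12\norm{v}{q}^2\le\tfrac12\norm{\eta}{q}^2 .
\]
Each coefficient $(\delta v)_J=\sum_{j\in J}\pm\,\delta_jv_{J\setminus\{j\}}$
is a sum of $r$ terms, so $|\delta v|^2\le r|\nabla v|^2$ by the
Cauchy-Schwarz inequality. Hence the second term has $L^q$ norm at most
\[
\sqrt{\frac pr}\,\sqrt r\,\sqrt{\frac{p-1}{2}}\ \norm{\eta}{q}
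\le(p-1)\norm{\eta}{q}.
\]
Since $4\sqrt2+1<7$, this proves \eqref{e:goal}.
\end{proof}

\begin{remark}
The splitting \eqref{e:split} is needed only for $\cR^*_\rho$ with $p>2$ and
$(r-1)/2<\rho\le r/2$. In all other cases, and in particular for the
unshifted transforms, Proposition~\ref{p:small} and duality give the constant
$2\sqrt2\,(p^*-1)$ for both operators (with the limit $\rho\to0$ in degree
zero).
\end{remark}

\begin{remark}
In the arXiv version of \cite{MS}, the passage from the bilinear embedding to
the Riesz transforms is only outlined. As far as we can see, it reaches
$\cR^*_\rho$ on $r$-forms only for $\rho\le(r-1)/2$, and it compares
$|\delta\omega|$ with $|\nabla\omega|$ pointwise, which costs a factor
$\sqrt{r+1}$. The proof above covers the whole stated range of $\rho$, with
constants independent of $r$. Its one pointwise comparison of this kind is
compensated by the factor $\sqrt{p/r}$.
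\end{remark}

\section{Proof of the Decomposition Theorem}\label{s:proof}

Write $B=(\La-\rho)^{1/2}$, so that $B^{-1}$ is bounded, self-adjoint and
positive on $L^2(\Lambda^r)$. Since $\mua$ is finite, the closed convex set
\[
K=\{h\in L^2(\Lambda^r):|h|\le\lambda\ \text{almost everywhere}\}
\]
is bounded, hence weakly compact. The continuous convex functional
$h\mapsto\langle B^{-1}(\omega-h),\omega-h\rangle_\alpha$ therefore attains
its minimum over $K$ at some $g$. Set $u=B^{-1}(\omega-g)$. Then
$u\in\Dom(\La^{1/2})$ and $\omega=g+Bu$. Differentiating the functional at
$g$ along the segment from $g$ to $h$, we get
\begin{equation}\label{e:vi}
\langle u,g-h\rangle_\alpha\ge0\qquad\forall h\in K .
\end{equation}

First take $h=\lambda u/|u|$ on $\{u\ne0\}$ and $h=0$ elsewhere. Then
\eqref{e:vi} gives $\int|u|\,(\lambda-|g|)\dd\mua\le0$. The integrand is
nonnegative, and (i) follows.

Next take $h=\e^{-tB^2}g$, which belongs to $K$ by Corollary~\ref{c:heat}.
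Since $\int_0^\infty(1-\e^{-ts})\,t^{-3/2}\dd t=2\sqrt{\pi s}$ for $s>0$, we
obtain
\[
\langle\omega-g,g\rangle_\alpha=\langle Bu,g\rangle_\alpha
=\frac1{2\sqrt\pi}\int_0^\infty\big\langle u,\,g-\e^{-tB^2}g
\big\rangle_\alpha\,\frac{\mathrm{d}t}{t^{3/2}}\ \ge0 .
\]
The integral may be exchanged with the eigenform expansion, because
\[
\sum_{n\ge r}\sqrt{n-\rho}\ |\langle\cP_nu,\cP_ng\rangle_\alpha|
\le\norm{Bu}{2}\norm{g}{2}<\infty .
\]
This proves (ii). \qed

\end{document}
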